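\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{tm}{Theorem}
\newtheorem{crr}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hr}{\overline{H}}
\newcommand{\Cr}{\overline{C}}
\newcommand{\gs}{\widehat{g}_4}
\DeclareMathOperator{\cl}{cl}

\title{Some fractional values of the stable slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\ell(K)\) be the largest value taken by a slice-torus invariant on the knot \(K\). Feller, Lewark, and Lobb asked whether \(\ell(K)\) is always an integer. By varying the potential in \(sl(3)\) homology, we show that the values of \(\ell\) are dense in \(\R\). As an application, the values of the stable slice genus do not form a discrete set.
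\end{abstract}

\maketitle

\section{Introduction}

In \cite{Liv04}, Livingston observed that many applications of the Ozsv\'ath--Szab\'o invariant \(\tau\) rest on three formal properties. It is a homomorphism on the smooth concordance group, it is a lower bound for the slice genus \(g_4\), and it equals \(g_4\) on positive torus knots. A real-valued invariant with these properties is called a \emph{slice-torus invariant} \cite{Lewark}. Other examples are half of Rasmussen's invariant \(s\) \cite{RasS} and suitable multiples of its \(sl(N)\) analogues \cite{Lobb,Wu}. This paper is about the best genus bound that such invariants can give.

To make the problem precise, let \(V(K)\subset\R\) be the set of values taken on \(K\) by all slice-torus invariants, and let
\[
\gs(K)=\lim_{n\to\infty} g_4(nK)/n
\]
be the \emph{stable slice genus} \cite{Liv10}. (We write connected sums additively.) Feller, Lewark, and Lobb \cite{FLL} proved that \(V(K)=[-\ell(-K),\ell(K)]\), where
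\[
\ell(K)=\lim_{n\to\infty}\bigl(\gs(T_{n,n+1}+K)-\gs(T_{n,n+1})\bigr).
\]
They realized every compact interval with integer endpoints, and asked whether \(\ell(K)\) is an integer for every knot \cite[Questions 7 and 11]{FLL}. The \(sl(N)\) invariants do take fractional values \cite{Lewark}, but in the examples of \cite{FLL} these lie in the interior of \(V(K)\). We show that the answer is no.

\begin{tm}\label{Thm:Dense}
The values of \(\ell\) are dense in \(\R\). This remains true if \(\ell\) is restricted to topologically slice knots.
\end{tm}

\noindent Question 11 of \cite{FLL} has two stronger forms. The strongest asks if \(\gs\) and \(g_4\) agree on \(T_{n,n+1}+K\) for large \(n\). Each implies that \(\ell\) is integer-valued, so both have negative answers too.

Theorem~\ref{Thm:Dense} follows from an estimate for an explicit family of knots.

\begin{tm}\label{Thm:Main}
For integers \(0<i<k\) and \(j\geq4\), there is a knot \(K\) with
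\[
i+1-\frac{i(j+3)}{kj-2k-2}\ \leq\ \ell(K)\ \leq\ \gs(K)\ \leq\ i+1-\frac ik .
\]
\end{tm}

\noindent As \(j\to\infty\), the lower bound converges to the upper one. For \((i,j,k)=(1,10,2)\), we get \(15/14\leq\ell(K)\leq 3/2\).

Livingston \cite{Liv10} used Casson--Gordon invariants to show that \(\gs\) need not be an integer. His examples have stable genus close to, and possibly equal to, \(1/2\). Theorem~\ref{Thm:Main} gives more.

\begin{crr}\label{Cor:Stable}
The values of \(\gs\) are dense in \(\R/\Z\), and in \(\R\) they accumulate at \(2\). In particular, they are not contained in \(\frac1n\Z\) for any \(n\).
\end{crr}

The upper bound in Theorem~\ref{Thm:Main} is elementary. We give knots \(A\) and \(B\), together with two cobordisms which show that for any slice-torus invariant \(\phi\), the numbers \(u=1-\phi(A)\) and \(u'=1-\phi(B)\) satisfy
\[
u'\leq ku \quad\text{and}\quad u'\leq 1 .
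\]
The work is to find an invariant for which \((u,u')\) is near the corner \((1/k,1)\).

For this we use the approach to Khovanov--Rozansky homology \cite{KR} developed by Rasmussen in \cite{Ras}. He treats the potential \(p\) as a parameter and splits the differential of a matrix factorization as \(d_++d_-\), where only \(d_-\) depends on \(p\). For a braid graph, the homology of \(d_-\) on the \(d_+\)--homology lies in one extreme degree. Thus the chain groups for different potentials are quotients of a single module, and cycles can be carried from one theory to another. We apply this to the potentials with \(p'(x)=x^3+c_1x^2+c_0x\), and measure divisibility with a valuation in which \(c_0\) has weight \(1\) and \(c_1\) has weight \(t\).

\begin{tm}\label{Thm:Phi}
For each rational \(t\in[0,1/2]\), this construction gives a slice-torus invariant \(\phi_t\). Moreover, \(\phi_0=s/2\).
\end{tm}

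The definition of \(\phi_t\) has several precedents. Lewark and Lobb obtained concordance invariants from general potentials \cite{LL16} and from the equivariant \(sl(N)\) complex \cite{LL19}. Valuations were used in a similar way by Kronheimer and Mrowka \cite{KM} and by Sano \cite{Sano}, and the parameter \(t\) is modeled on the one in the upsilon invariant \cite{OSS} (see also \cite{Bal}). That a double root of \(p'\) contributes Khovanov homology is due to Mackaay and Vaz \cite{MV07}, and was generalized in \cite{RW}. We need a version of this in which the double root is allowed to split. Our one computational input is Lewark's calculation of \(s\) for pretzel knots \cite{Lewark}.

In section~\ref{Sec:Defs} we define \(\phi_t\) and show that it is a slice-torus invariant. Section~\ref{Sec:s} identifies \(\phi_0\). In section~\ref{Sec:Bands} we prove two estimates for \(\phi_t\), and in section~\ref{Sec:Ex} we apply them to the knots \(A\) and \(B\).

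\section{Definitions}\label{Sec:Defs}

\subsection{The \(sl(3)\) complex}
Put
\[
R=\Q[c_0,c_1],\qquad p'(x)=x^3+c_1x^2+c_0x,\qquad \cA=R[x]/(p').
\]
By \emph{degree} we mean half of the usual \(q\)--grading, so that \(\deg x=\deg c_1=1\) and \(\deg c_0=2\). The shift \(\{d\}\) raises degrees by \(d\).

We use Mackaay and Vaz's universal version \cite{MV07} of Khovanov's \(sl(3)\) foam complex \cite{Kh04}, with their parameters \((a,b,c)\) set to \((-c_1,-c_0,0)\). Let \(O\) and \(S\) be the oriented and singular resolutions of a crossing. In our conventions, the complexes of a positive and a negative crossing are
\[
\sigma=\bigl[\,S\{\tfrac32\}\to\underline{O\{1\}}\,\bigr],\qquad
\sigma^{-1}=\bigl[\,\underline{O\{-1\}}\to S\{-\tfrac32\}\,\bigr],
\]
where the underlined terms have homological grading \(0\). We use the same symbol for a tangle and its complex. The following properties are standard.

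\begin{enumerate}
\item[(F1)] The complex of a tangle is an invariant up to homotopy, and gluing tangles corresponds to tensor product. A movie of a cobordism induces a chain map, whose degree is the number of saddles minus the number of births and deaths.
\item[(F2)] A circle is isomorphic to \(\emptyset\{-1\}\oplus\emptyset\oplus\emptyset\{1\}\). A digon is the sum of two arcs, with shifts \(\{\pm\frac12\}\). A square is the sum of its two smoothings.
\item[(F3)] A dot on an edge of a diagram defines an action of \(\cA\) by chain maps. Dots on the same component are homotopic, and up to homotopy a dot can be moved along the surface of a movie. At a trivalent vertex of a web, the elementary symmetric functions of the three dots are \(-c_1\), \(c_0\), and \(0\).
\item[(F4)] A tube joining two sheets with dots \(x\) and \(y\) acts as
\[
-\bigl(x^2+xy+y^2+c_1(x+y)+c_0\bigr).
\]
\end{enumerate}

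If we cut a link \(L\) open at a basepoint, its complex becomes a complex of free \(\cA\)--modules. Setting \(x=0\) gives the \emph{reduced complex} \(\Cr(L)\). It is a finite complex of free \(R\)--modules, and for the unknot it is \(R\), generated in degree \(0\). For knots, \(\Cr(K+K')\simeq\Cr(K)\otimes_R\Cr(K')\). We write \(\Hr(L)\) for the homology, and \(\Hr(L;\Lambda)\) for the homology of \(\Cr(L)\otimes_R\Lambda\). A connected cobordism between based links can be presented by a movie which fixes a neighborhood of the basepoint, so it acts on reduced complexes.

\subsection{The canonical generator}
After inverting \(c_0\), the element
\[
e=(x^2+c_1x+c_0)/c_0
\]
is an idempotent of \(\cA\), and \(xe=0\). Suppose \(D\) is a diagram of \(L\) with writhe \(w\) and \(n\) Seifert circles. Let \(e_D\in\Cr(D)[c_0^{-1}]\) be the element of the oriented resolution in which each circle is labeled by \(e\). It has degree \(w-n+1\). For a chain \(z\), let \(\epsilon(z)\) be the scalar obtained by taking the component of \(z\) in the oriented resolution and setting all dots to zero. The next lemma is a form of the arguments of Gornik \cite{Gornik} and Rasmussen \cite{RasS}.

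\begin{lem}\label{Lem:Lee}
Let \(H_0(L)\subset\Hr(L)[c_0^{-1}]\) be the submodule killed by all dots. It is a direct summand, freely generated over \(R[c_0^{-1}]\) by \(e_D\), and the component of a cycle \(z\) in this summand is \(\epsilon(z)e_D\). A connected cobordism from \(L\) to \(L'\) maps \(H_0(L)\) isomorphically onto \(H_0(L')\).
\end{lem}

\begin{proof}
Placing \(e\) on every edge of \(D\) defines an idempotent chain map, which on homology is the projection to \(H_0(L)\). If two dots at a trivalent vertex vanish, then \(c_0=0\) by (F3). So this idempotent kills every resolution except the oriented one, where it sends \(z\) to \(\epsilon(z)e_D\). This proves the first claim.

Now consider a movie of a connected cobordism, applied to a class in \(H_0(L)\). Since \(e\) can be moved along the surface, we may insert the projection to \(H_0\) after every frame without changing the result. Reidemeister moves induce isomorphisms on \(H_0\). Births, deaths, and saddles act through the unit, counit, product, and coproduct of \(e\cA[c_0^{-1}]\). This is a Frobenius algebra of rank one, so these are isomorphisms too.
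\end{proof}

For a knot \(K\), all dots act as zero on \(\Hr(K)\). Thus \(\Hr(K)[c_0^{-1}]\) lies in homological grading \(0\), and is freely generated by the degree zero element
\[
\gamma_K=c_0^{-(w-n+1)/2}e_D .
\]
The units of \(R[c_0^{-1}]\) are the nonzero rational multiples of powers of \(c_0\). It follows that \(\gamma_K\) is independent of \(D\) up to a factor in \(\Q^\times\). For the same reason, a connected genus \(g\) cobordism from \(K\) to \(K'\) sends \(\gamma_K\) to \(c_0^g\gamma_{K'}\), up to a factor in \(\Q^\times\).

\subsection{The invariants \(\phi_t\)}
Fix a rational number \(t\in[0,1/2]\), and let \(\KK\) be the fraction field of \(R\). Let \(v_t\) be the valuation on \(\KK\) defined on polynomials by
\[
v_t\Bigl(\sum\lambda_{ab}\,c_0^ac_1^b\Bigr)=\min\{a+tb \mid \lambda_{ab}\neq0\}.
\]
Its valuation ring \(\cO_t\) is a discrete valuation ring containing \(R\). Since \(t\leq1/2\), a homogeneous \(f\in R\) satisfies
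\begin{equation}\label{Eq:Val}
v_t(f)\geq t\deg f,\quad\text{with equality if \(c_0\) does not divide \(f\).}
\end{equation}

\begin{defn}
\(\phi_t(K)\) is the least value of \(v_t(f)\) over all \(f\in\KK\) such that \(f\gamma_K\) is in the image of \(\Hr(K;\cO_t)\to\Hr(K;\KK)\).
\end{defn}

\noindent By Lemma~\ref{Lem:Lee}, we can also write
\begin{equation}\label{Eq:Phi}
\phi_t(K)=\tfrac12(w-n+1)+\min_z v_t(\epsilon(z)),
\end{equation}
where \(z\) runs over the cycles of \(\Cr(D)\otimes\cO_t\).

\begin{prop}\label{Prop:ST}
\(\phi_t\) is a slice-torus invariant.
\end{prop}

\begin{proof}
We have \(\gamma_{K+K'}=\gamma_K\otimes\gamma_{K'}\) up to \(\Q^\times\), so additivity follows from the K\"unneth formula over the principal ideal domain \(\cO_t\). A genus \(g\) cobordism from \(K\) to \(K'\) gives \(\phi_t(K')\leq\phi_t(K)+g\). Hence \(\phi_t\) is a concordance homomorphism, and \(\phi_t\leq g_4\). Finally, \eqref{Eq:Phi} shows that \(\phi_t(K)\geq\frac12(w-n+1)\). For the standard diagram of a positive torus knot, the right-hand side is the genus of a Seifert surface.
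\end{proof}

\section{Relation between \(\phi_0\) and \(s\)}\label{Sec:s}

Let \(\Lambda=\Q[\alpha,\beta]\), viewed as an \(R\)--algebra by \(c_0=\alpha\beta\) and \(c_1=-\alpha-\beta\). In this section, \(p\) is one of the two potentials with
\[
p_2'(x)=x(x-\alpha),\qquad p_3'(x)=x(x-\alpha)(x-\beta).
\]
The unreduced Khovanov--Rozansky complex \(C_p(D)\) is a sum of groups \(H_p(\Gamma)\), one for each resolution \(\Gamma\) of \(D\). They are free over \(\Lambda\) \cite{Kra10}. By \cite{MV08}, \(C_{p_3}(D)\) is isomorphic to the foam complex of \(D\) tensored with \(\Lambda\), with edge variables corresponding to dots.

\subsection{Braid graphs}
Suppose \(D\) is a closed braid on \(n\) strands. Cut \(\Gamma\) open, and call the variables at its two ends \(x_1,\ldots,x_n\) and \(x_1',\ldots,x_n'\). Let \(B_\Gamma\) be the polynomial ring over \(\Lambda\) on the edges of the open graph, modulo the relations that at each singular point the incoming and outgoing variables have the same sum and the same product.

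The \(d_+\)--complex of the open graph is a resolution of \(B_\Gamma\) \cite{Kh07}. Consequently, \(H_p(\Gamma)\) is the homology of \(B_\Gamma\otimes\bigwedge(\theta_1,\ldots,\theta_n)\) with respect to \(d_++d_-\), where
\[
d_+=\sum_i(x_i-x_i')\,\theta_i,\qquad
d_-=\sum_i\frac{p(x_i)-p(x_i')}{x_i-x_i'}\,\frac{\partial}{\partial\theta_i}.
\]
The differential of \(C_p(D)\) is induced by maps between the modules \(B_\Gamma\) which do not depend on \(p\).

Let \(H^+(\Gamma)\) be the homology of \(d_+\). By \cite[section 4]{Ras}, it is free of finite rank over \(\Lambda[x_1,\ldots,x_n]\). Its part of \(\theta\)--degree zero is
\[
Z_\Gamma=\{z\in B_\Gamma\mid (x_i-x_i')z=0\ \text{for all } i\}.
\]
The elements of \(Z_\Gamma\) are cycles for \(d_++d_-\), whatever the potential. The following is Rasmussen's concentration result \cite[section 5.2]{Ras}, with parameters.

\begin{lem}\label{Lem:Onto}
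The map \(Z_\Gamma\to H_p(\Gamma)\) is surjective.
\end{lem}

\begin{proof}
The complex \((H^+(\Gamma),d_-^*)\) is a complex of free modules of length \(n\), ending at \(Z_\Gamma\). Multiplication by \(\theta_i\) is a null-homotopy for the action of \(p'(x_i)\). So the homology is killed by the regular sequence \(p'(x_1),\ldots,p'(x_n)\). By the acyclicity lemma \cite[section 20.3]{Eis}, it vanishes in positive \(\theta\)--degree.

Now take a cycle for \(d_++d_-\) whose top component \(z_r\) has \(\theta\)--degree \(r>0\). Then \(z_r\) represents a \(d_-^*\)--cycle in \(H^+(\Gamma)\), so \(z_r=d_-y+d_+y'\) with \(d_+y=0\). Subtracting the boundary of \(y+y'\) lowers \(r\). Repeating this, we arrive at an element of \(Z_\Gamma\).
\end{proof}

Following \cite{Gornik}, a \emph{\(p\)--admissible state} is a labeling of the edges of the closed graph \(\Gamma\) by roots of \(p'\), such that at each singular point the two incoming labels are distinct and form the same set as the outgoing labels. Elements of \(B_\Gamma\) can be evaluated at such states.

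\begin{lem}\label{Lem:Kernel}
An element of \(Z_\Gamma\) is zero in \(H_p(\Gamma)\) if and only if it vanishes at every \(p\)--admissible state.
\end{lem}

\begin{proof}
Since \(H_p(\Gamma)\) is free, we may replace \(\Lambda\) by its fraction field. For each edge variable \(y\), the element \(p'(y)\) acts as zero on \(H_p(\Gamma)\). If \(y\) and \(y'\) enter the same singular point, so does \((p'(y)-p'(y'))/(y-y')\), since up to sign it agrees in \(B_\Gamma\) with an entry of the Koszul matrix of that point. The roots of \(p'\) are simple, so \(H_p(\Gamma)\) is the direct sum of its localizations at the admissible states.

Localize at one such state. At a singular point, an outgoing variable \(y''\) satisfies \((y''-y)(y''-y')=0\), and one of these factors is a unit. So the local ring of \(B_\Gamma\) is a localization of the polynomial ring in the \(x_i\), and the \(x_i'\) are a permutation of the \(x_i\). This permutation preserves the sequence of labels and never exchanges two strands with the same label, so it is the identity. Thus \(d_+=0\), and \(d_-\) is the Koszul differential on \(p'(x_1),\ldots,p'(x_n)\). The homology is the residue field, and the class of \(z\in Z_\Gamma\) is its value at the state.
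\end{proof}

\subsection{Changing the potential}
The next result completes the proof of Theorem~\ref{Thm:Phi}.

\begin{prop}\label{Prop:s}
\(\phi_0(K)=s(K)/2\).
\end{prop}

\begin{proof}
Let \(D\) be a braid diagram of \(K\) with \(n\) strands and writhe \(w\), and put \(\Pi=\prod_i(x_i-\beta)\). In an admissible state, the multiset of labels is the same at every level of the braid. So a \(p_3\)--admissible state is either \(p_2\)--admissible or a zero of \(\Pi\). By Lemmas~\ref{Lem:Onto} and~\ref{Lem:Kernel}, multiplication by \(\Pi\) on the modules \(Z_\Gamma\) descends to a chain map
\[
C_{p_2}(D)\to C_{p_3}(D).
\]

The complex \(C_{p_2}(D)\) is defined over \(\Q[\alpha]\), and is the graded form of Lee's filtered complex. The least \(q\)--grading of a non-torsion class in its homology is \(s-1\), where \(s=s(K)\). After the substitution \(x=X+\alpha/2\), the complex is defined over \(\Q[\alpha^2]\), and we choose a cycle \(z\) representing such a class over this smaller ring. The symmetry \(\alpha\mapsto-\alpha\) fixes \(z\) and exchanges Lee's two generators. So \(z\) has a nonzero component along each of them, and \(\epsilon(z)\neq0\). A polynomial of degree \(d\) in the oriented resolution has \(q\)--grading \(2d+w-n\). After rescaling, we therefore have
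\[
\epsilon(z)=\alpha^d,\qquad d=\tfrac12(s-w+n-1).
\]

The image of \(\Pi z\) in \(\Cr(D)\otimes\Lambda\) is a cycle on which \(\epsilon\) takes the value \((-\beta)^n\alpha^d\). The order of vanishing at \(\alpha=0\) is a valuation extending \(v_0\), and its valuation ring is flat over \(\cO_0\). So we may use it in \eqref{Eq:Phi}, which gives \(\phi_0(K)\leq\frac12(w-n+1)+d=s/2\). The opposite inequality follows by replacing \(K\) with \(-K\).
\end{proof}

\section{Twisted Bands}\label{Sec:Bands}

\subsection{Tangles}
From now on, a \emph{tangle} has two ends at the top and two at the bottom. The ends on the left point up, and those on the right point down. The product \(XX'\) is formed by stacking \(X\) on top of \(X'\). The closure \(\cl(X)\) is formed by joining the two left ends and joining the two right ends. Its basepoint is on the left-hand arc.

Let \(I\) be the identity tangle, \(E\) the other crossingless tangle, and \(F\) the full twist with two positive crossings. Up to isotopy, \(F\) commutes with every tangle, and \(EF=E\). Krasner's simplification of the full twist \cite{Kra09} (used with general potentials in \cite{LL16}) gives
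\begin{equation}\label{Eq:F}
\begin{aligned}
F&\simeq\bigl[\,I\{3\}\to E\{2\}\to\underline{E\{1\}}\,\bigr],\\
F^{-1}&\simeq\bigl[\,\underline{E\{-1\}}\to E\{-2\}\to I\{-3\}\,\bigr].
\end{aligned}
\end{equation}
The maps between \(I\) and \(E\) are saddles. The maps from \(E\) to \(E\) are the difference of the dots on its two arcs.

For integers \(a\) and \(b\), we define a tangle \(Y(a,b)\) as follows. Start with the braid \(\sigma_1^a\sigma_3^b\) on four strands. Orient the first two strands up and the last two down. Then join the second and third ends at the top by a cap, and the second and third ends at the bottom by a cup.

The link \(\cl(Y(a,b)E)\) is the torus link \(T_{2,a+b}\), and \(\cl(Y(a,b)F^{-j})\) is the pretzel link \(P(a,b,2j)\). The tangle \(Y(1,0)\) is isotopic to \(I\). The tangle \(Y(1,1)\) is a positive clasp, and \(\cl(Y(1,1)F)=T_{2,3}\).

\subsection{The \(\delta\)--grading}
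If a summand \(M\{d\}\) of a complex lies in homological grading \(h\), we say it has \(\delta=d+h\).

\begin{defn}
A tangle has \emph{height at most \(d\)} if its complex is homotopy equivalent to a finite complex whose summands are copies of \(I\) with \(\delta\leq d\) and copies of \(E\) with \(\delta\leq d-1\).
\end{defn}

\begin{lem}\label{Lem:Height}
\mbox{}
\begin{enumerate}
\item If \(X\) and \(X'\) have heights at most \(d\) and \(d'\), then \(XX'\) has height at most \(d+d'\).
\item If \(X\) has height at most \(d\), then \(\Cr(\cl(X))\) is homotopy equivalent to a finite free complex whose generators have \(\delta\leq d+1\).
\item For \(j>0\), \(F^j\) has height at most \(j+1\).
\item If \(ab<0\), then \(Y(a,b)\) has height at most \(a+b+1\).
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from \(EE\cong E\{-1\}\oplus E\oplus E\{1\}\). The second holds because \(\Cr(\cl(I))=R\{-1\}\oplus R\oplus R\{1\}\) and \(\Cr(\cl(E))=R\).

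For the others, we use the fact that the subquotients of a finitely filtered complex can be replaced by homotopy equivalent ones. All three summands of \(F\) in \eqref{Eq:F} have \(\delta=1\), and \(EF\simeq E\). By induction, \(F^j\) is equivalent to a complex of copies of \(I\) and \(E\) with \(\delta\leq j\). This gives (3).

Similarly, removing a digon and canceling gives the usual equivalences between \(S\sigma^{\pm1}\) and \(S\{\pm2\}\), placed in homological grading \(\mp1\). By induction, for \(a\neq0\) the complex \(\sigma^a\) is equivalent to one made of a copy of \(O\) with \(\delta=a\) and copies of \(S\) with \(\delta=a-\frac12\operatorname{sgn}a\). Substitute these complexes into \(Y(a,b)\), and apply (F2). Two copies of \(O\) give \(I\) with a circle. One \(O\) and one \(S\) give \(I\) with a digon. In either case we obtain copies of \(I\) with \(\delta\leq a+b+1\). Two copies of \(S\) give a square, which is \(I\oplus E\) with \(\delta=a+b\).
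\end{proof}

The height limits how quickly \(\phi_t\) can grow from its value at \(t=0\).

\begin{prop}\label{Prop:Slope}
Suppose \(K=\cl(X)\) is a knot and \(X\) has height at most \(d\). Then
\[
\phi_t(K)\leq\tfrac12s(K)+t\,(d+1-s(K)).
\]
\end{prop}

\begin{proof}
Write \(s=s(K)\), and work in the complex of Lemma~\ref{Lem:Height}(2). By Proposition~\ref{Prop:s}, the class \(c_0^{s/2}\gamma_K\) is represented by a cycle over \(\cO_0=R_{(c_0)}\). Clear denominators and pass to a suitable homogeneous component. We obtain a homogeneous cycle \(z\) over \(R\) which represents \(fc_0^{s/2}\gamma_K\), where \(f\in R\) is homogeneous and not divisible by \(c_0\).

The cycle \(z\) has homological grading \(0\) and degree \(\deg f+s\). Its coefficients therefore have degree at least \(\deg f+s-d-1\). By \eqref{Eq:Val}, the cycle \(c_1^{d+1-s}z/f\) has coefficients in \(\cO_t\). It represents \(c_1^{d+1-s}c_0^{s/2}\gamma_K\).
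\end{proof}

\subsection{The skein sequence}
The term \(I\{-3\}\) of \(F^{-1}\) is a subcomplex. Writing \(XF^n\) as \(XF^{n+1}F^{-1}\), we get a long exact sequence
\begin{multline}\label{Eq:Skein}
\cdots\to\Hr^{h-2}(\cl(XF^{n+1}))\{-3\}\xrightarrow{\ \psi\ }\Hr^h(\cl(XF^n))\\
\xrightarrow{\ \pi\ }H^h(N_n(X))\xrightarrow{\ \partial\ }\Hr^{h-1}(\cl(XF^{n+1}))\{-3\}\to\cdots
\end{multline}
with coefficients in any \(R\)--algebra. Here \(N_n(X)\) is the total complex of
\[
\underline{\Cr(\cl(XF^{n+1}E))\{-1\}}\longrightarrow\Cr(\cl(XF^{n+1}E))\{-2\},
\]
and the arrow is a difference of two dots. Note that \(\cl(XF^{n+1}E)\) is isotopic to \(\cl(XE)\). This is the analogue over \(R\) of the skein sequence of \cite[section 7]{Ras}. It is natural with respect to chain maps \(X\to X'\).

We use it to show that enough negative twisting forces \(\phi_t\) down. The number of twists required is about \(1/t\) plus the height.

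\begin{prop}\label{Prop:Twist}
Suppose \(X\) consists of two arcs, each running between the top and the bottom. Assume that \(X\) has height at most \(d\) and that \(\cl(XE)\) is the unknot. Let
\[
B=\cl\bigl(X\,Y(1,1)\,F^{-m}\bigr).
\]
If \(m\geq2\) and \(t(m-d-1)\geq1\), then \(\phi_t(B)\leq0\).
\end{prop}

\begin{proof}
Put \(X'=XY(1,1)\), \(L_n=\cl(XF^n)\), and \(K_n=\cl(X'F^n)\). Each \(K_n\) is a knot, and \(B=K_{-m}\). Capping off the top of \(X\) gives an unknotted arc, so \(\cl(X'E)\) is the positive Hopf link. Adding a crossing to \(Y(1,0)\) is a saddle cobordism, and induces a chain map \(\rho:X\to X'\) of degree \(1\). It maps the sequences \eqref{Eq:Skein} for \(X\) to those for \(X'\).

Dots act as zero on the reduced homology of the unknot. So for every \(n\), the homology of \(N_n(X)\) is \(R\{-1\}\) in grading \(0\) and \(R\{-2\}\) in grading \(1\). Let \(z\) be the generator of \(H^0(N_{-m}(X))\). We claim that
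\begin{equation}\label{Eq:Claim}
\partial\rho(z)=0\quad\text{in }\Hr^{-1}(K_{1-m};\cO_t).
\end{equation}

The class \(o_1=\partial z\in\Hr^{-1}(L_{1-m})\) has degree \(2\). In the sequences for \(X\), the map \(\psi\) is onto whenever \(h<0\). We can therefore choose classes
\[
o_r\in\Hr^{1-2r}(L_{r-m}),\qquad \deg o_r=3r-1,\qquad \psi(o_{r+1})=o_r .
\]
The class \(o_m\in\Hr(L_0)\) has \(\delta=m\). Represent it by a homogeneous cycle in the complex of Lemma~\ref{Lem:Height}(2). The coefficients of this cycle have degree at least \(m-d-1\), so by \eqref{Eq:Val} they are divisible by \(c_0\) in \(\cO_t\). Since the complex is free, dividing by \(c_0\) gives another cycle. Hence
\[
\rho(o_m)\in c_0\cdot\Hr^{1-2m}(K_0;\cO_t).
\]

Now consider the saddle from \(K_0=\cl(X')\) to \(\cl(X'E)\), followed by its reverse. The composite is a tube. As \(K_0\) is a knot, all dots act as zero on its reduced homology, so by (F4) the tube acts as \(-c_0\). The complex of the positive Hopf link lies in homological gradings \(-2\), \(-1\), and \(0\). It follows that \(c_0\) kills \(\Hr^h(K_0;\cO_t)\) for \(h<-2\). In particular, \(\rho(o_m)\) vanishes over \(\cO_t\). Since \(\partial\rho(z)=\psi^{m-1}\rho(o_m)\), this proves \eqref{Eq:Claim}.

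By exactness, \(\rho(z)=\pi(y)\) for some \(y\in\Hr^0(B;\cO_t)\). It remains to identify \(y\). The group \(\Hr^{-1}(K_{1-m})[c_0^{-1}]\) is zero, so over \(R[c_0^{-1}]\) we have \(\rho(z)=f\pi(\gamma_B)\), where \(f\) is homogeneous of degree \(0\). Project this equation to the first term of \(N_{-m}(X')\). The left-hand side becomes the image of the generator for the unknot under a saddle to the Hopf link. By Lemma~\ref{Lem:Lee}, this generates the free summand \(H_0\). So \(f\) is a unit of degree \(0\); that is, \(f\in\Q^\times\). It also follows that \(\pi\) is injective on the one-dimensional space \(\Hr(B;\KK)\). Thus \(y=f\gamma_B\) over \(\KK\), and \(\phi_t(B)\leq0\).
\end{proof}

\section{Examples}\label{Sec:Ex}

Fix \(k\geq2\) and \(j\geq4\). Write \(T=T_{2,3}\) and \(Y=Y(2j+2,-2j-1)\), and define
\begin{align*}
A&=\cl\bigl(Y(2j+3,-2j-1)\,F^{-j}\bigr)=P(2j+3,-2j-1,2j),\\
B&=\cl\bigl(Y^k\,Y(1,1)\,F^{1-kj}\bigr).
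\end{align*}
The tangle \(Y\) consists of two arcs running between the top and the bottom. Since \(\cl(YE)=T_{2,1}\), capping it off gives an unknotted arc. Both statements then hold for \(Y^k\) as well. In particular, \(B\) is a knot.

\subsection{Values of \(\phi_t\)}

\begin{lem}\label{Lem:Values}
Let \(t=1/(kj-2k-2)\). Then \(\phi_t(A)\geq1-(j+3)t\) and \(\phi_t(B)\leq0\).
\end{lem}

\begin{proof}
Our assumptions on \(j\) and \(k\) ensure that \(0<t\leq1/2\). Lewark \cite[Theorem 4]{Lewark} proved that
\[
s(P(a,-b,c))=a-b
\]
whenever \(a>b>c\geq4\), with \(a\) and \(b\) odd and \(c\) even. Hence \(s(A)=2\). Rotation about a horizontal axis reverses the orientation of \(A\), so \(-A\) is the mirror image \(\cl(Y(-2j-3,2j+1)F^j)\). By Lemma~\ref{Lem:Height}, this is the closure of a tangle of height at most \(-1+(j+1)=j\). Proposition~\ref{Prop:Slope} gives \(\phi_t(-A)\leq-1+(j+3)t\).

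The tangle \(Y^k\) has height at most \(2k\). The second claim is Proposition~\ref{Prop:Twist} with \(X=Y^k\), \(d=2k\), and \(m=kj-1\).
\end{proof}

\subsection{Cobordisms}

\begin{lem}\label{Lem:Cob}
\(g_4(T-B)\leq1\) and \(g_4(kA+T-B)\leq k\).
\end{lem}

\begin{proof}
A saddle next to the twists turns \(B\) into \(\cl(Y^kY(1,1)E)\), which is the positive Hopf link. A second saddle turns this into \(T\). This proves the first inequality.

For the second, draw \(\cl(X)\) above \(\cl(X')\), with the left-hand strands closed on the left and the right-hand strands on the right. A saddle between the two left-hand arcs forms the connected sum of the two links. A further saddle between the right-hand arcs produces \(\cl(XX')\). Apply this to a column made of \(k\) copies of \(A\), followed by \(T=\cl(Y(1,1)F)\). Starting from the connected sum \(kA+T\), the \(k\) right-hand saddles lead to
\[
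\cl\Bigl(\bigl(Y(2j+3,-2j-1)F^{-j}\bigr)^k\,Y(1,1)F\Bigr).
\]
Next, resolve one positive crossing in each copy of \(Y(2j+3,-2j-1)\). This takes \(k\) more saddles, and since \(F\) is central, the result is \(B\). A cobordism between knots made of \(2k\) oriented saddles has genus \(k\).
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let \(K=iA+T-B\). In the concordance group,
\[
kK=i\,(kA+T-B)+(k-i)(T-B).
\]
By Lemma~\ref{Lem:Cob}, \(g_4(kK)\leq ik+k-i\). Hence \(\gs(K)\leq i+1-i/k\). Every slice-torus invariant is bounded above by \(\gs\), so \(\ell(K)\leq\gs(K)\). Finally, for \(t=1/(kj-2k-2)\), Proposition~\ref{Prop:ST} and Lemma~\ref{Lem:Values} give
\[
\ell(K)\geq\phi_t(K)=i\,\phi_t(A)+1-\phi_t(B)\geq i+1-i(j+3)t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dense} and Corollary~\ref{Cor:Stable}]
Letting \(j\to\infty\), we see that each number \(i+1-i/k\) lies in the closure of the values of \(\ell\), and also in the closure of the values of \(\gs\). So both sets are dense in \(\R/\Z\). Taking \(i=1\) and \(j\) large, we find a value of \(\gs\) in \((2-2/k,\,2-1/k]\) for every \(k\geq2\). This proves the corollary.

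Borodzik and Feller \cite{BF} showed that every knot \(K\) is topologically concordant to a strongly quasipositive knot \(K'\). On such a knot, every slice-torus invariant equals the genus \cite{Liv04,Lewark}. So \(K-K'\) is topologically slice, and \(\ell(K-K')\equiv\ell(K)\bmod\Z\). The untwisted positive Whitehead double of \(T\) is topologically slice, and every slice-torus invariant takes the value \(1\) on it \cite{Liv04}. By adding multiples of it, we can shift \(\ell\) by any integer. Thus the values of \(\ell\) on topologically slice knots are dense in \(\R\).
\end{proof}

\noindent{\bf Remarks:} On the knot \(K\) of Theorem~\ref{Thm:Main}, every integer-valued slice-torus invariant is at most \(i\). When \(j\) is large, \(\phi_t(K)>i\), so \(\phi_t\) is not a limit of convex combinations of integer-valued slice-torus invariants. We do not know the exact value of \(\ell(K)\) for these knots, or whether \(\ell\) is always rational. The full classification of the intervals \(V(K)\) also remains open.

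\end{document}
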